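# Extensions of generalized Steinberg representations: a proof by fixed points and one square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dat and Orlik computed the Ext groups between the generalized Steinberg representations of a reductive group over a non-archimedean local field. We give a short proof. A parabolic subgroup has at most one fixed point on a flag variety, and its other orbits contribute no cohomology. As a result, the complex that computes Ext has a finite-rank quasi-isomorphic subcomplex, which is a tensor product over the simple roots. The theorem is then read off from one commutative square.

## 1. The theorem

Let $F$ be a non-archimedean local field with uniformizer $\varpi$ and residue field of order $q$. Let $G$ be a connected reductive $F$-group whose centre has $F$-rank $d$. We use the same letter for an algebraic group and for its group of $F$-points.

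Fix a maximal split torus $S$ with centralizer $M$, and a minimal parabolic subgroup $B\supset M$. Let $\Delta$ be the set of simple relative roots and $W$ the relative Weyl group. Let $m_\beta$ be the dimension of the root space of $\beta$, and write
$$\sum_{\beta>0}m_\beta\,\beta=\sum_{\alpha\in\Delta}n_\alpha\,\alpha,\qquad N=\max_\alpha n_\alpha .$$

Let $R$ be a commutative ring such that:

* **(H1)** $q$ and the pro-order of $G$ are invertible in $R$. Thus every open subgroup of a compact subgroup of $G$ has invertible index.
* **(H2)** $q^r-1$ is invertible in $R$ for $1\le r\le N$.

For $I\subset\Delta$, let $P_I$ be the standard parabolic subgroup, so that $P_\emptyset=B$ and $P_\Delta=G$. Put
$$i_I=C^\infty(P_I\backslash G,R),\qquad v_I=i_I\Big/\sum_{K\supsetneq I}i_K .$$
Ext groups are taken in the category of smooth representations over $R$.

**Theorem.** *Let $I,J\subset\Delta$ and $\delta=|I\cup J|-|I\cap J|$. Then, for all $n$,*
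$$\operatorname{Ext}^n_G(v_I,v_J)\cong\textstyle\bigwedge^{\,n-\delta}R^d .$$
*In particular, if $G$ is semisimple, this group is $R$ for $n=\delta$ and $0$ otherwise.*

### Previous results

Casselman [Ca] and Borel–Wallach [BW, Ch. X] treated the case where $R=\mathbb C$ and one representation is trivial. Schneider and Stuhler [SS] treated further cases for the general linear group.

The general result is due independently to Orlik [O, Theorem 1 and Corollary 2] and, for split groups, to Dat [D, Théorème 1.3]. Conditions (H1) and (H2) are Orlik's conditions 1 and 2. He also assumes that $R$ is self-injective, and he imposes two further conditions, on a splitting field and on character lattices. He notes that an argument of Dat removes self-injectivity.

Dat uses intertwining operators and Bernstein's second adjunction. He also determines the Yoneda products, which we do not consider. He describes Orlik's method as the more direct one, and it is the simplest earlier proof that I know.

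### What is new

The contribution is the proof. Like Orlik, we resolve $v_I$ by the $i_K$, and we use the building to compute cohomology with trivial coefficients. These classical inputs are proved in §3. The two main parts of his argument are replaced.

1. **Localization at a fixed point (§4).** To compute $\operatorname{Ext}_G(i_K,i_L)$, Orlik uses Jacquet modules, the geometric lemma, contragredient duality, and a two-case search for a central element [O, Lemmas 6, 8, 13, 14, 16 and Proposition 15]. We apply Frobenius reciprocity directly to each orbit of $P_L$. An orbit that is not a point has no invariant measure, and therefore contributes nothing.

2. **A tensor product model (§5).** Orlik then makes three successive computations with double complexes [O, Theorem 12, Proposition 17, proof of Theorem 1]. The first also needs the simply connected cover and Galois descent. We replace all three by one subcomplex, which factors over the simple roots. The reductive case comes out at the same time.

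The proof uses no spectral sequence, and it needs neither self-injectivity nor Orlik's two further conditions.

Sections 2–5 are complete when $\mathbb Q\subset R$ or $G$ is adjoint. The remaining cases need one elementary verification, given in §6. This also repairs a step of [O]: for non-adjoint groups, the central element used there need not exist.

## 2. Standard tools

We call a parabolic subgroup *semistandard* if it contains $M$. Let $P,Q$ be semistandard, possibly equal, and put $H=P\cap Q$.

**Structure theory** ([BT, §§4–5], [Bo, §21]). We use the Bruhat decomposition freely. The group $H$ is generated by $M$ and the root subgroups common to $P$ and $Q$. It is a semidirect product $M_H\ltimes U_H$. Here $M_H$ is connected reductive, and $U_H$ is unipotent and an increasing union of compact subgroups.

Let ${}^0H$ be the common kernel of the characters $|\psi|$, where $\psi$ runs over the $F$-rational characters of $H$. It equals ${}^0M_H\ltimes U_H$, and it contains all compact subgroups and all root subgroups of $H$. The quotient
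$$\Gamma_H=H/{}^0H$$
is a lattice whose rank is the $F$-rank of the centre of $M_H$.

**The building** ([T, §§1–3]). The reduced building of $M_H$ is a contractible polysimplicial complex, on which ${}^0M_H$ acts with compact open stabilizers. A closed chamber is a strict fundamental domain for the subgroup of type-preserving elements of ${}^0M_H$.

The stabilizer in ${}^0G$ of a special vertex of the apartment of $S$ is transitive on $B\backslash G$ and contains representatives of $W$. In particular, $|W|$ is invertible in $R$.

**A projective resolution.** Fix a compact open subgroup $G_0\subset G$. Let
$$C_n=R[(G/G_0)^{n+1}]$$
with the usual alternating differential. This is an $R$-split resolution of $R$. As an $H$-module, $C_n$ is a direct sum of modules $R[H/H_0]$ with $H_0$ compact and open in $H$.

Let $V$ be a smooth $H$-module that is free over $R$. By averaging, $V|_{H_0}$ is a direct sum of $R$-projective representations of finite quotients of $H_0$. So it is projective by Maschke's argument. Since $\operatorname{Hom}_H(R[H/H_0]\otimes V,-)=\operatorname{Hom}_{H_0}(V,-)$, it follows that
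$$C_\bullet\otimes V\ \text{ is a projective resolution of }V. \tag{1}$$
This applies to $V=C_c^\infty(Y,R)$, which is free over $R$ for every second countable, locally compact, totally disconnected space $Y$.

**Frobenius reciprocity** ([BZ, §2], [V, I.5]). Define a character of $\Gamma_H$, with values in $q^{\mathbb Z}$, by
$$\chi_{P,Q}(h)=\bigl|\det\bigl(\operatorname{Ad}h\mid \operatorname{Lie}P/\operatorname{Lie}H\bigr)\bigr|^{-1}.$$
There are natural isomorphisms
$$\operatorname{Hom}_G(V,i_L)=\operatorname{Hom}_{P_L}(V,R),\tag{2}$$
$$\operatorname{Hom}_P\bigl(V\otimes C_c^\infty(H\backslash P),R\bigr)\cong\operatorname{Hom}_H(V,\chi_{P,Q}),\tag{3}$$
for smooth representations $V$ of $G$ and of $P$ respectively. The first is evaluation at $1$. In the second, $\varphi$ on the right corresponds to $v\otimes f\mapsto\int_{H\backslash P}\varphi(pv)f(p)\,dp$.

We need (3) only for sums of modules $V=R[P/P_0]$ with $P_0$ compact open, and for cokernels of maps between such sums. For $V=R[P/P_0]$, both sides are products of copies of $R$ indexed by $H\backslash P/P_0$. The map multiplies each factor by a volume, which is a unit by (H1). So (3) requires no further assumption on $R$.

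## 3. The classical inputs

The inclusions between the $i_K$, for $I\subset K\subset\Delta$, form a commutative cube. Let $D_I$ be its total complex, with $i_K$ in cohomological degree $-|K\setminus I|$. The following lemma is proved by the usual Bruhat filtration; compare [BW, X.4], [SS] and [GK].

**Lemma 1.** *$D_I$ is a resolution of $v_I$.*

*Proof.* Number the elements $w_1,w_2,\dots$ of $W$ by non-decreasing length. Put $Y_w=B\backslash BwB$. The sets $Z_j=Y_{w_1}\cup\dots\cup Y_{w_j}$ are closed. For $w=w_j$, put
$$K(w)=\{\alpha\in\Delta:\ \ell(s_\alpha w)>\ell(w)\}.$$

The element $w$ is the unique shortest element of $W_{K(w)}w$. So the projection $\pi:B\backslash G\to P_{K(w)}\backslash G$ is injective on $Y_w$, and $\pi(Y_w)$ is disjoint from $\pi(Z_{j-1})$. A function in $C_c^\infty(Y_w)$, extended by zero to $Z_j$, therefore descends to a locally constant function on the compact set $\pi(Z_j)$. It then extends to an element of $i_{K(w)}$. Doing this for a basis gives an $R$-submodule $V_w\subset i_{K(w)}$ that vanishes on $Z_{j-1}$ and restricts isomorphically onto $C_c^\infty(Y_w)$.

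We claim that
$$i_K=\bigoplus_{w:\ K\subset K(w)}V_w .$$
The sum is direct by triangularity, and it lies in $i_K$. Conversely, let $f\in i_K$ vanish on $Z_{j-1}$, and let $w=w_j$. If $K\subset K(w)$, subtracting an element of $V_w$ makes $f$ vanish on $Z_j$. Otherwise choose $\alpha\in K\setminus K(w)$. Then $f(wb)=f(s_\alpha wb)=0$ for $b\in B$, so $f$ already vanishes on $Z_j$. Iterating proves the claim.

Thus, as a complex of $R$-modules, $D_I$ is the direct sum over $w$ with $I\subset K(w)$ of the complexes
$$V_w\otimes\bigl(R\xrightarrow{\ \mathrm{id}\ }R\bigr)^{\otimes|K(w)\setminus I|}.$$
These are acyclic unless $K(w)=I$, and in that case they lie in degree $0$. Finally, $H^0(D_I)=v_I$ by definition. ∎

For reductive $H$ and trivial $\chi$, the next lemma is the building argument of [BW, X.2].

**Lemma 2.** *Let $H$ be an intersection of two semistandard parabolic subgroups, and let $\chi:\Gamma_H\to R^\times$ be a character. Inflation is an isomorphism*
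$$H^*(\Gamma_H,\chi)\xrightarrow{\ \sim\ }\operatorname{Ext}_H^*(R,\chi).$$

*Proof.* We have $\operatorname{Hom}_H(C_\bullet,\chi)=\operatorname{Hom}_{\Gamma_H}((C_\bullet)_{{}^0H},\chi)$, where the inner subscript denotes coinvariants. Each $(C_n)_{{}^0H}$ is free over $R[\Gamma_H]$, because ${}^0H$ contains all compact subgroups of $H$. It remains to show that $(C_\bullet)_{{}^0H}$ is a resolution of $R$.

Taking $U_H$-coinvariants is exact by (H1), since $U_H$ is an increasing union of compact groups. So $(C_\bullet)_{U_H}$ is a resolution of $R$ by permutation modules of ${}^0M_H$ with compact open stabilizers. The chain complex of the barycentrically subdivided building of $M_H$ is another such resolution. Both are projective, so they are homotopy equivalent.

The ${}^0M_H$-coinvariants of the second resolution are the chains of one subdivided closed chamber, modulo the stabilizer of that chamber. Coning to the barycentre commutes with this stabilizer, so it contracts this complex onto $R$. ∎

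Put $\Delta'=\Delta\sqcup\{1,\dots,d\}$.

**Lemma 3.** *There are cocycles $\omega_A:C_{|A|}\to R$, indexed by the subsets $A\subset\Delta'$, with the following property. For every $L\subset\Delta$, the $\omega_A$ with $A\cap L=\emptyset$ are $P_L$-invariant, and their classes form an $R$-basis of $\operatorname{Ext}^*_{P_L}(R,R)$.*

*Proof.* Let $\Gamma_L=\Gamma_{P_L}\otimes\mathbb Z[1/|W|]$ and $\Gamma=\Gamma_\emptyset$. The group $W$ acts on $\Gamma_B=M/{}^0M$, with $s_\alpha$ acting as a reflection. So $(1-s_\alpha)\Gamma$ has a single generator $a_\alpha$, a non-zero multiple of the coroot $\alpha^\vee$. The $a_\alpha$ are linearly independent.

The map $\Gamma\to\Gamma_L$ is onto, because $P_L$ is generated by $M$ and root subgroups. It factors through the $W_L$-coinvariants $\Gamma/\langle a_\alpha:\alpha\in L\rangle$. These are torsion-free, because $|W_L|$ is inverted, and they have the same rank as $\Gamma_L$. Hence
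$$\Gamma_L=\Gamma/\langle a_\alpha:\alpha\in L\rangle .$$
The case $L=\Delta$ shows that the $a_\alpha$ extend to a basis $(a_i)_{i\in\Delta'}$ of $\Gamma$. Let $(x_i)$ be the dual basis of $\operatorname{Hom}(\Gamma,R)$. Then $\operatorname{Hom}(\Gamma_L,R)$ has basis $(x_i)_{i\notin L}$.

The cohomology of a lattice is the exterior algebra on its dual. So Lemma 2 gives
$$\operatorname{Ext}^*_{P_L}(R,R)=\textstyle\bigwedge^*\langle x_i: i\in\Delta'\setminus L\rangle,$$
compatibly with restriction to smaller $L$. Take for $\omega_A$ any $P_{\Delta\setminus A}$-invariant cocycle representing $\bigwedge_{i\in A}x_i$. ∎

## 4. Localization at the fixed point

By (3), the next lemma says that an orbit $(P\cap Q)\backslash P$ which is not a point has no non-zero invariant measure over any residue field of $R$.

**Lemma 4.** *Let $P\not\subset Q$ be semistandard parabolic subgroups, and let $k$ be the quotient of $R$ by a maximal ideal. Then $\chi_{P,Q}:M\to k^\times$ is non-trivial.*

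*Proof.* Let $\lambda$ be the sum of the weights of $S$ on $\operatorname{Lie}P/\operatorname{Lie}(P\cap Q)$, so that $\chi_{P,Q}|_S=|\lambda|^{-1}$. There is at least one such weight. They are all roots outside $Q$, so they lie in an open half-space. Hence $\lambda\neq0$, which settles the case $\operatorname{char}k=0$.

Write $\lambda=\sum c_\alpha\alpha$. Since $\lambda$ is a sum of terms $m_\beta\beta$ over distinct roots $\beta$, we have
$$|c_\alpha|\le n_\alpha\le N.\tag{4}$$
Suppose that $G$ is adjoint, and choose $\alpha$ with $c_\alpha\ne0$. There is $s\in S$ with $\alpha(s)=\varpi$ on which the other simple roots are trivial. Then $\chi_{P,Q}(s)=q^{c_\alpha}\neq1$ in $k$, by (H2). The remaining case is treated in §6. ∎

Let $\varepsilon:i_K\to R$ be evaluation at the base point of $P_K\backslash G$. It is $P_L$-invariant when $L\subset K$.

**Proposition 5.** *If $L\subset K$, then $\varepsilon$ induces an isomorphism*
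$$\operatorname{Ext}^*_{P_L}(R,R)\xrightarrow{\ \sim\ }\operatorname{Ext}^*_{P_L}(i_K,R).$$
*If $L\not\subset K$, then $\operatorname{Ext}^*_{P_L}(i_K,R)=0$.*

*Proof.* The group $P=P_L$ has finitely many orbits on $P_K\backslash G$, and they are locally closed. Each has the form $H\backslash P$, where $H=P\cap Q$ and $Q=w^{-1}P_Kw$ for some $w\in W$.

If $P\subset Q$, then $Q$ contains $B$, so $Q=P_K$. In that case $L\subset K$ and the orbit is the base point. Hence $\ker\varepsilon$ (if $L\subset K$) or $i_K$ itself (if $L\not\subset K$) has a finite $P$-stable filtration whose quotients are modules $C_c^\infty(H\backslash P)$ with $P\not\subset Q$.

For such a quotient, (1), (3) and Lemma 2 give
$$\operatorname{Ext}_P^*\bigl(C_c^\infty(H\backslash P),R\bigr)\cong\operatorname{Ext}_H^*(R,\chi_{P,Q})\cong H^*(\Gamma_H,\chi_{P,Q}).$$
Since $\Gamma_H$ is abelian, the last group is killed by every $\chi_{P,Q}(h)-1$. By Lemma 4 these elements generate the unit ideal, so the group is zero. The long exact sequence of Ext finishes the proof. ∎

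## 5. Proof of the theorem

By Lemma 1 and (1), the complex $\operatorname{Hom}_G(C_\bullet\otimes D_I,D_J)$ computes $\operatorname{Ext}_G^*(v_I,v_J)$. By (2), it is the total complex of the commutative cube of complexes
$$X(K,L)=\operatorname{Hom}_{P_L}(C_\bullet\otimes i_K,R),\qquad K\supset I,\quad L\supset J.$$
An $n$-cochain of $X(K,L)$ has total degree
$$n+|K\setminus I|-|L\setminus J|.\tag{5}$$
The maps of the cube enlarge $K$, by restricting a cochain, or shrink $L$, by forgetting part of its invariance.

**The subcomplex.** Define a subcomplex of $X(K,L)$, with zero differential, by
$$T(K,L)=\begin{cases}\displaystyle\bigoplus_{A\subset\Delta'\setminus L}R\,(\omega_A\otimes\varepsilon)&\text{if }L\subset K,\\[3mm] 0&\text{otherwise.}\end{cases}$$
By Lemma 3 and Proposition 5, this sum is direct and $T(K,L)\hookrightarrow X(K,L)$ is a quasi-isomorphism.

Enlarging $K$ or shrinking $L$ preserves the conditions $L\subset K$ and $A\cap L=\emptyset$, and it sends $\omega_A\otimes\varepsilon$ to $\omega_A\otimes\varepsilon$. So $T$ is a subdiagram of $X$. Since the cube is finite, the total complex of $T$ also computes $\operatorname{Ext}_G^*(v_I,v_J)$.

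**The factorization.** The conditions
$$I\subset K,\qquad J\subset L\subset K,\qquad A\cap L=\emptyset$$
are imposed on each simple root separately. Hence $T$ is the tensor product of $\bigwedge^*R^d$ with one diagram $T_\alpha$ for each $\alpha\in\Delta$. Each $T_\alpha$ is part of the square
$$\begin{array}{c|ccc}
&\alpha\in L&&\alpha\notin L\\ \hline
\alpha\notin K&0&\longrightarrow&R\oplus Rx_\alpha\\
&\big\downarrow&&\ \ \big\downarrow{\scriptstyle\mathrm{id}}\\
\alpha\in K&R&\hookrightarrow&R\oplus Rx_\alpha .
\end{array}$$
Here $x_\alpha$ has degree $1$ and records that $\alpha\in A$. The top row is omitted if $\alpha\in I$, and the right column is omitted if $\alpha\in J$.

Cancel the identity maps and compute degrees by (5):

| Position of $\alpha$ | $T_\alpha$ | What remains | Degree |
|---|---|---|---|
| in both $I$ and $J$ | lower left entry | $R$ | $0$ |
| in $J$ only | left column | $R$ | $1$ |
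| in $I$ only | bottom row | $Rx_\alpha$ | $1$ |
| in neither | whole square | lower left $R$ | $1-1=0$ |

So the total complex of $T_\alpha$ is homotopy equivalent to $R[-1]$ if $\alpha$ lies in exactly one of $I$ and $J$, and to $R$ otherwise. There are $\delta$ roots of the first kind. The total complex of $T$ is therefore homotopy equivalent to $\bigl(\bigwedge^*R^d\bigr)[-\delta]$. ∎

## 6. Lemma 4 for non-adjoint groups

Keep the notation of Lemma 4, and suppose that $\chi_{P,Q}:M\to k^\times$ is trivial. After conjugating $P$ and $Q$ by an element of $W$, we may assume that $\lambda$ is dominant. Let $e$ be the order of $q$ in $k^\times$, so that $e>N$ by (H2). Evaluating $\chi_{P,Q}$ at $\beta^\vee(\varpi)\in S$ shows that $e$ is finite and divides $\langle\lambda,\beta^\vee\rangle$ for every root $\beta$.

**Reduction to $P=G$.** Take an irreducible component of the root system on which $\lambda\ne0$, and let $\theta$ be its highest root. Then $\langle\lambda,\theta^\vee\rangle$ is positive, hence at least $e$.

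Outside type $A$, the coroot $\theta^\vee$ is a fundamental coweight. (See [Bou, Planches]; in type $BC_n$ one has $\theta=2e_1$ and $\theta^\vee=e_1$.) Then (4) would give $\langle\lambda,\theta^\vee\rangle\le N<e$, which is impossible.

So the component has type $A_n$. Let $\alpha_1,\dots,\alpha_n$ be its simple roots, $\eta_1,\dots,\eta_n$ its fundamental weights, and $m$ the common multiplicity of its roots. We have
$$\sum_j\langle\lambda,\alpha_j^\vee\rangle=\langle\lambda,\theta^\vee\rangle=c_{\alpha_1}+c_{\alpha_n}<2e .$$
Hence $\lambda=e\,\eta_j$ on this component, for some $j$.

The sum, with multiplicities, of the positive roots involving $\alpha_j$ is $m(n+1)\eta_j$. Its $\alpha_j$-coefficient is $n_{\alpha_j}$, so (4) gives $e\le m(n+1)$. On the other hand, $m$ divides $e=\langle\lambda,\alpha_j^\vee\rangle$, and $e>n_{\alpha_1}=mn$. Hence $e=m(n+1)$.

Applying this to every component, we see that $\lambda$ is the sum of the weights of the unipotent radical of a standard parabolic subgroup $P_E\neq G$. The positive real characters $\chi_{G,P_E}$ and $\chi_{P,Q}^{-1}$ therefore agree on $S$. They agree on $M$ because $M/S$ is compact. So $\chi_{G,P_E}$, with values in $k^\times$, is trivial on $M$ and hence on $P_E$.

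**The case $P=G$.** By (3) with $V=k$, the $G$-invariant linear forms on $C^\infty(P_E\backslash G,k)$ form a line $k\mu$. Averaging over a transitive compact open subgroup turns any function into a constant without changing its integral. So $\mu(1)\neq0$.

Choose $\alpha\in\Delta\setminus E$. In the corresponding maximal split torus of the adjoint group, take $t$ with $\alpha(t)=\varpi$ and with all other simple roots trivial on $t$. Conjugation by $t$ is an automorphism of $G$ preserving $P_E$. It preserves the line $k\mu$ and the total mass $\mu(1)$, so it fixes $\mu$.

Identify the open cell of $P_E\backslash G$ with the opposite unipotent radical. The restriction of $\mu$ to this cell is a Haar measure, and it is non-zero because the translates of the cell cover $P_E\backslash G$. Conjugation by $t$ multiplies this Haar measure by $q^{\pm n_\alpha}$. Thus $q^{n_\alpha}=1$ in $k$, contradicting (H2). ∎

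**Remark.** Proposition 5 needs only *some* element of $H$ on which $\chi_{P,Q}$ is non-trivial. In contrast, [O, Lemma 16] asks for an element in the centre of a Levi subgroup, and its proof passes to the adjoint group. Such an element need not exist in $G$.

For example, $G=\mathrm{SL}_3(\mathbb Q_3)$ and $R=\mathbb F_7$ satisfy all the hypotheses of [O]. The centre of the Levi subgroup $\mathrm{GL}_2$ consists of the matrices $\operatorname{diag}(t,t,t^{-2})$. On them the modulus character is $|t|^6$, which equals $1$ in $\mathbb F_7$.

## References

[BZ] I. N. Bernstein and A. V. Zelevinsky, *Representations of the group GL(n,F), where F is a non-archimedean local field*, Russian Math. Surveys 31:3 (1976), 1–68.

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[BT] A. Borel and J. Tits, *Groupes réductifs*, Publ. Math. IHÉS 27 (1965).

[BW] A. Borel and N. Wallach, *Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups*, 2nd ed., AMS, 2000.

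[Bou] N. Bourbaki, *Groupes et algèbres de Lie*, Ch. IV–VI, Hermann, 1968.

[Ca] W. Casselman, *On a p-adic vanishing theorem of Garland*, Bull. Amer. Math. Soc. 80 (1974), 1001–1004.

[D] J.-F. Dat, *Espaces symétriques de Drinfeld et correspondance de Langlands locale*, Ann. Sci. École Norm. Sup. (4) 39 (2006), 1–74. The comparison with Orlik's method is in the introduction of arXiv:math/0407055.

[GK] E. Grosse-Klönne, *On special representations of p-adic reductive groups*, Duke Math. J. 163 (2014).

[O] S. Orlik, *On extensions of generalized Steinberg representations*, J. Algebra 293 (2005), 611–630. Our numbering and comments refer to the 2004 preprint, arXiv:math/0402065.

[SS] P. Schneider and U. Stuhler, *The cohomology of p-adic symmetric spaces*, Invent. Math. 105 (1991), 47–122.

[T] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, Part 1, AMS, 1979, 29–69.

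[V] M.-F. Vignéras, *Représentations l-modulaires d'un groupe réductif p-adique avec l ≠ p*, Progress in Math. 137, Birkhäuser, 1996.
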